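\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\BB}{\mathbb B}

\begin{document}

\title{Minimax rates for functional regression and classification\\ under a fixed design distribution on a metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regression and classification when the covariates have one fixed distribution on a Polish metric space. Suppose that balls of radius $h$ have log-probability of order $-h^{-\gamma}$ and that the target is H\"older with exponent $\beta\le1$. We show that the minimax integrated squared risk always lies between $(\log n)^{-2\beta/\gamma-2\beta}$ and the kernel rate $(\log n)^{-2\beta/\gamma}$, and that every exponent in this range occurs. The kernel rate is not optimal for any such Gaussian design on any Banach space. The faster rate is the exact one for Brownian motion, fractional Brownian motion, Mat\'ern fields and diffusions with additive noise, under the supremum norm and all $L_p$-norms. It is also exact for all such Gaussian designs on spaces of cotype~2. For unknown designs, we determine how many unlabelled curves are needed to retain it.
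\end{abstract}

\section{Introduction}

Curves, surfaces and other complex observations are commonly modelled as random elements of a Polish metric space $(\cX,\rho)$. Nonparametric theory for such data is built on the small ball probabilities of the design (Ferraty and Vieu \cite{FV}). If a ball of radius $h$ has probability about $\exp(-h^{-\gamma})$, then the nearest of $n$ observations lies at a distance of order $h_n=(\log n)^{-1/\gamma}$ from a new one. Accordingly, kernel methods estimate a $\beta$-H\"older function with squared error $O(h_n^{2\beta})$.

Meister \cite{Me} proved that this rate is minimax optimal when the design may be least favourable. His lower bound for the integrated risk uses discrete designs which change with $n$. This leaves open what can be achieved when the curves come from one given process, such as Brownian motion in $C[0,1]$. Liu \cite{Liu} recently found a faster rate for Lipschitz functions of Gaussian and related product measures on a Hilbert space. His arguments use the Euclidean structure.

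We return to general metric spaces and identify the order
\begin{equation}\label{rate}
(h_n/\log n)^{2\beta}
\end{equation}
as the limit of what is possible. No estimator improves on \eqref{rate} under any design with these small ball probabilities. Conversely, \eqref{rate} is attained for a class of designs which contains the standard Gaussian processes under the supremum norm. For Brownian motion the minimax rate is thus $(\log n)^{-3\beta}$, whereas the kernel rate is $(\log n)^{-\beta}$. The main tool is a sharp bound for the $L_2$-entropy of Lipschitz functions. We also show that this gain depends on information about the design, and we find the amount of unlabelled data which supplies that information.

Section~\ref{s2} contains the conditions on the design and the entropy bound. Regression is treated in Section~\ref{s3} and classification in Section~\ref{s4}, each with the related literature. All proofs are given in Section~\ref{s5}.

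\section{Small ball conditions}\label{s2}

Let $P$ be a Borel probability measure on $\cX$, and let $\psi(x,h):=P(B(x,h))$ be the mass of the open ball with centre $x$ and radius $h$. We say that $P$ has \emph{small ball exponent} $\gamma>0$ if there are $c_0,c_1>0$ such that, for all sufficiently small $h$,
\begin{gather}
\sup_{x\in\cX}\psi(x,h)\le\exp(-c_0h^{-\gamma}),\label{S1}\\
P\{x:\psi(x,h)<\exp(-c_1h^{-\gamma})\}\le h^2.\label{S2}
\end{gather}
By Lemma~2.1 of \cite{Me}, condition \eqref{S2} holds if $P$ is carried by a set with metric entropy $O(h^{-\gamma})$ at radius $h$. However, we do not require compact support. We call $P$ \emph{Gaussian with exponent} $\gamma$ if it is a centred Gaussian measure on a separable Banach space and $\varphi(h):=-\log\psi(0,h)\asymp h^{-\gamma}$ as $h\downarrow0$.

Our second condition says that the data are generated stably from independent inputs. Throughout, $\xi_1,\xi_2,\dots$ are independent standard normal variables with distribution function $\Phi$. Put $I_l:=\{2^l,\dots,2^{l+1}-1\}$, and let $\BB_\gamma$ be the separable Banach space of real sequences with
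\[
\|u\|_\gamma:=\sum_{l\ge0}2^{-l/\gamma}\max_{j\in I_l}|u_j|<\infty .
\]
The law $\nu$ of $(\xi_j)_j$ is carried by $\BB_\gamma$. We write $\cD(\gamma,K)$ for the class of all images of $\nu$ under $K$-Lipschitz maps $\Psi:\BB_\gamma\to\cX$, and $\cD(\gamma):=\bigcup_{K>0}\cD(\gamma,K)$. Neither $\Psi$ nor $\cX$ has to be linear. In a Banach space, the law of $\sum_j\xi_je_j$ belongs to $\cD(\gamma,K)$ whenever
\begin{equation}\label{block}
\Big\|\sum_{j\in I_l}a_je_j\Big\|\le K2^{-l/\gamma}\max_{j\in I_l}|a_j|\qquad\text{for all $l$ and all real $a_j$.}
\end{equation}

In the first two examples, $\cX$ is $C([0,1]^q)$ or $L_p([0,1]^q)$ with $1\le p<\infty$. Suppose that the terms of a series can be arranged in groups $G_0,G_1,\dots$ such that
\begin{equation}\label{groups}
\#G_s=O(2^{qs}),\qquad\Big\|\sum_{j\in G_s}|e_j|\Big\|_\infty=O(2^{-\alpha s}).
\end{equation}
Then \eqref{block} holds with $\gamma=q/\alpha$ in all these spaces: place $G_s$ in the block $I_{qs+s_0}$, with $s_0$ fixed and large, and fill the remaining positions with zeros.

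\begin{exa}[Brownian motion and diffusions]\label{ex1}
Brownian motion is Gaussian with exponent $2$ (Li and Shao \cite{LS}). Its Schauder expansion satisfies \eqref{groups} with $q=1$ and $\alpha=1/2$, so its law lies in $\cD(2)$. Now let $dX_t=b(X_t)\,dt+dW_t$ with fixed $X_0$ and Lipschitz drift $b$. By Gronwall's lemma, $W\mapsto X$ is a bi-Lipschitz bijection of $\cX$. Such maps preserve \eqref{S1} and membership in $\cD(2)$.
\end{exa}

\begin{exa}[Mat\'ern fields and fractional Brownian motion]\label{ex2}
Consider the stationary Gaussian field with spectral density $(1+|y|^2)^{-\alpha-q/2}$, $\alpha>0$. Its Cameron--Martin ball is a Sobolev ball, whose entropy has order $h^{-q/(\alpha+q/2)}$ \cite{BS}. By \cite{KL,LL}, the field is therefore Gaussian with exponent $q/\alpha$. Expanding the driving white noise in Meyer wavelets gives boundedly many terms for each $i\ge0$ and $k\in\mathbb Z^q$, with
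\[
|e_{i,k}(t)|\le c_N2^{-\alpha i}(1+|2^it-k|)^{-N}\qquad\text{for every }N.
\]
Let $v\ge0$ be the least integer with $|k|_\infty\le2^{i+v+1}$, and assign $e_{i,k}$ to $G_{i+2v}$. The two quantities in \eqref{groups} are then bounded by multiples of $\sum_v2^{q(s-v)}$ and $\sum_v2^{-\alpha(s-2v)-v(N-q)}$. Taking $N>q+2\alpha$ shows that the law lies in $\cD(q/\alpha)$.

Fractional Brownian motion with Hurst index $\alpha\in(0,1)$ is Gaussian with exponent $1/\alpha$ \cite{LS,LSi}. It has an expansion with terms $2^{-\alpha i}\{\Theta(2^it-k)-\Theta(-k)\}$, $i,k\in\mathbb Z$, where $\Theta$ is a Schwartz function \cite{MST,AT}. The terms with $i\ge0$ are grouped as above. Those with $i<0$ have supremum norms $O(2^{(1-\alpha)i}(1+|k|)^{-N})$. In decreasing order these norms decay faster than any power, so the terms can be added to the groups, $2^s$ at a time. Thus the law lies in $\cD(1/\alpha)$.
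\end{exa}

\begin{exa}[A design on a H\"older class]\label{ex3}
In $C[0,1]$, take a Schauder series with heights $2^{-\alpha l}$, $\alpha\in(0,1)$, and with the uniformly distributed coefficients $2\Phi(\xi_j)-1$. Its law lies in $\cD(1/\alpha)$ and is carried by a H\"older ball, as in Example~2.1 of \cite{Me}. A ball of radius $2^{-\alpha l}/4$ confines each of the $2^l$ coefficients at level $l$ to an interval of length one. Hence \eqref{S1} holds with $\gamma=1/\alpha$.
\end{exa}

Recall that a Banach space has cotype~2 if $E\|\sum_j\xi_jx_j\|\ge c(\sum_j\|x_j\|^2)^{1/2}$ for some $c>0$ and all finite families $(x_j)$. This holds for Hilbert spaces and for $L_p$ with $1\le p\le2$.

\begin{lemma}\label{Lgauss}
{\rm(a)} Every $P\in\cD(\gamma,K)$ satisfies \eqref{S2}, with constants depending only on $\gamma$ and $K$.

{\rm(b)} If $P$ is Gaussian with exponent $\gamma$, then it has small ball exponent $\gamma$. It is the law of a series $\sum_j\xi_je_j$ such that, for some $K$,
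\begin{equation}\label{block2}
\Big\|\sum_{j\in I_l}a_je_j\Big\|\le K2^{-l/\gamma}\Big(\sum_{j\in I_l}a_j^2\Big)^{1/2}\qquad\text{for all $l$ and all real $a_j$.}
\end{equation}

{\rm(c)} If, in addition, $\cX$ has cotype $2$, then $P\in\cD(\gamma)$.
\end{lemma}

Let $\cL$ be the class of $1$-Lipschitz functions from $\cX$ to $[-1,1]$, and let $\|\cdot\|_P$ be the $L_2(P)$-norm. For finite sets $\cN\subseteq\cL$, put
\[
r(\cN,P):=\sup_{f\in\cL}\min_{f'\in\cN}\|f-f'\|_P,\qquad
r_k(P):=\inf\{r(\cN,P):\log\#\cN\le k\}.
\]
All our upper bounds rest on the following result.

\begin{thm}\label{Tent}
We have $r_k(P)\le c(\log k)^{-1/\gamma-\vartheta}$ for all $k\ge2$, where
\begin{itemize}
\item[\rm(a)] $\vartheta=0$ if $P$ satisfies \eqref{S2};
\item[\rm(b)] $\vartheta=1/2$ if $P$ is Gaussian with exponent $\gamma$;
\item[\rm(c)] $\vartheta=1$ if $P\in\cD(\gamma,K)$.
\end{itemize}
The constant $c$ does not depend on $k$. In case {\rm(c)} it depends only on $\gamma$ and $K$.
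\end{thm}

Part (b) uses weighted Hermite approximation, as in \cite{AGM,Liu}. That method bounds the squared error by a sum of squared partial derivatives. Under the supremum norm the gradient may be concentrated on a single coordinate, which varies from point to point, and this bound gives only $\vartheta=1/2$. For part (c) we cut the function into thin horizontal layers. For a layer, the squared error is controlled by the first power of the derivatives. Each layer is approximated and rounded separately, which gives an $L_1$-bound, and an iteration turns this into an $L_2$-bound. Sums of absolute partial derivatives also drive Austin's Lipschitz version \cite{Au} of Friedgut's junta theorem \cite{Fr}.

\section{Nonparametric regression}\label{s3}

We observe
\[
Y_j=g(X_j)+\varepsilon_j,\qquad j=1,\dots,n,
\]
together with the covariates $X_j$, which are i.i.d.\ with law $P$. The errors are i.i.d., independent of the covariates, and have a fixed centred law with finite variance. The noiseless case is allowed. The function $g$ belongs to the class $\cG=\cG_{\beta,C}$ of maps $\cX\to[-C,C]$ with $|g(x)-g(y)|\le C\rho(x,y)^\beta$, where $C>0$ and $\beta\in(0,1]$. The minimax risk for the design $P$ is
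\[
R_n(P):=\inf_{\hat g}\sup_{g\in\cG}E\|\hat g-g\|_P^2 .
\]

Upper bounds for kernel and nearest neighbour estimators are given in \cite{FV,BCG}. Mas \cite{Mas} derives lower bounds at a single point from small ball probabilities. Bertin and Klutchnikoff \cite{BeK} treat Brownian covariates under smoothness conditions on the chaos expansion. Lipschitz regression under high-dimensional log-concave laws is studied by Bizeul and Klartag \cite{BiK}. On Hilbert spaces, Adcock, Maier and Parhi \cite{AMP} give bounds in terms of the covariance eigenvalues, which do not match when the eigenvalues have order $j^{-\tau}$. For these eigenvalues, $\beta=1$, and independent Gaussian, uniform or similar coordinates, Liu \cite{Liu} proves $R_n(P)\asymp(\log n)^{-\tau-1}$. This is the closest earlier result. It agrees with \eqref{rate} for $\gamma=2/(\tau-1)$.

We use least squares over a net, a classical device for fixed designs \cite{BI}. Given a finite set $\cN\subseteq\cL$, define
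\begin{equation}\label{est}
\cF:=\{af:f\in\cN,\ a\in\mathbb N,\ a\le n^{1/16}\},\qquad
\hat g\in\operatorname*{argmin}_{f\in\cF}\sum_{j=1}^n\{Y_j-f(X_j)\}^2 .
\end{equation}

\begin{thm}\label{Tup}
Choose $\cN$ with $\log\#\cN\le\sqrt n$ and $r(\cN,P)\le r_{\sqrt n}(P)+1/n$. In each of the three cases of Theorem~\ref{Tent}, the estimator \eqref{est} satisfies
\[
\sup_{g\in\cG}E\|\hat g-g\|_P^2=O\big((\log n)^{-2\beta(1/\gamma+\vartheta)}\big).
\]
\end{thm}

The estimator uses neither $\beta$ nor $C$. We make no claim about its computational cost. The following lower bound holds for every design.

\begin{thm}\label{Tlow}
Let $P$ be any Borel probability measure on $\cX$. Let $n\ge2$, $h\in(0,1]$ and $M\in\mathbb N$, and put $A:=\{x:\psi(x,h)>0,\ \psi(x,4h)\le1/n\}$. Then
\begin{equation}\label{low}
R_n(P)\ge\frac{C^2}{16}\Big(\frac h{2M}\Big)^{2\beta}\int_A\Big\{\frac{\psi(x,h)}{\psi(x,2h)}\Big\}^{1/M}dP(x).
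\end{equation}
In particular, $\liminf_n(\log n)^{2\beta(1/\gamma+1)}R_n(P)>0$ if $P$ has small ball exponent $\gamma$.
\end{thm}

Combining the two theorems with Lemma~\ref{Lgauss} gives our main conclusion.

\begin{cor}\label{Cmain}
If $P\in\cD(\gamma)$ satisfies \eqref{S1}, then
\[
R_n(P)\asymp(\log n)^{-2\beta(1/\gamma+1)} .
\]
This applies to all designs in Examples \ref{ex1}--\ref{ex3}, and to every Gaussian design with exponent $\gamma$ on a space of cotype $2$.
\end{cor}

\begin{rem}\label{Rrange}
For each $\gamma>0$ and $\vartheta\in[0,1]$, some design with small ball exponent $\gamma$ has $R_n(P)\asymp(\log n)^{-2\beta(1/\gamma+\vartheta)}$. Thus Theorems \ref{Tup} and \ref{Tlow} give the exact range of exponents which is compatible with $\gamma$.

For $\vartheta>0$, take $\nu$ on $\BB_{\vartheta\gamma}$. A ball of radius $2^{-l/(\vartheta\gamma)}$ confines $2^l$ coordinates to intervals of length two, so Corollary~\ref{Cmain} applies. Now raise the metric to the power $\vartheta$. The small ball exponent becomes $\gamma$, and the class $\cG_{\beta,C}$ for the new metric is the class $\cG_{\vartheta\beta,C}$ for the old one.

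For $\vartheta=0$, take the law of independent uniform signs in $\BB_\gamma$. Fixing the signs in $I_0,\dots,I_l$ divides the support into sets of mass $2^{1-2^{l+1}}$, diameter $O(2^{-l/\gamma})$ and mutual distance at least $2^{1-l/\gamma}$. Hence the small ball exponent is $\gamma$. Step~2 of the proof of Theorem~\ref{Tlow} applies to these sets, with $\delta=2^{-l/\gamma}$ and $2^l\asymp\log n$.
\end{rem}

For a general Gaussian design with exponent $\gamma$, our bounds correspond to $\vartheta=1/2$ and $\vartheta=1$. So the kernel rate is never optimal. We do not know whether $\vartheta=1$ is always the right value.

So far the design has been known. For a class $\mathcal P$ of designs, let
\[
R_{n,m}(\mathcal P):=\inf_{\hat g}\sup_{P\in\mathcal P}\sup_{g\in\cG}E\|\hat g-g\|_P^2 ,
\]
where $\hat g$ may use $m\ge0$ further independent covariates without responses. Other settings in which unlabelled data improve minimax rates are described in \cite{Ni,Go}. We write $W_2$ for the quadratic Wasserstein distance.

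\begin{thm}\label{Tunk}
{\rm(a)} Let $\mathcal P\subseteq\cD(\gamma,K)$. Suppose that, for some $b>0$ and all small $\eta$, the class $\mathcal P$ contains an $\eta$-net for $W_2$ with at most $\exp(\eta^{-b})$ elements. Then $R_{n,0}(\mathcal P)=O((\log n)^{-2\beta(1/\gamma+1)})$.

{\rm(b)} Let $\cX=C[0,1]$. For large $n$, uniformly in $m\ge0$,
\[
R_{n,m}(\cD(\gamma,K))\asymp(\log n)^{-2\beta(1/\gamma+1)}+\{\log(n+m)\}^{-2\beta/\gamma}.
\]
The upper bound holds on every Polish metric space, for an estimator which uses none of $\gamma,K,\beta,C$.
\end{thm}

Part (a) covers, for example, all Gaussian series in $C[0,1]$ which satisfy \eqref{block} and whose unknown functions $e_j$ have Lipschitz constants bounded by a given polynomial in $j$. Indeed, accuracy $\eta$ requires a number of terms, and of bits per term, which is polynomial in $1/\eta$. Part (b) shows that the kernel rate returns if one knows only that $P\in\cD(\gamma,K)$ and $m=0$. Over this class, the rate \eqref{rate} is attainable if and only if $\log m$ is at least of order $(\log n)^{1+\gamma}$.

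\section{Classification}\label{s4}

We use the model of \cite{Me}. Two groups have laws $P_0$ and $P_1$ on $\cX$. The training pairs $(Z_j,W_j)$, $j=1,\dots,n$, are i.i.d.\ with $W_j\in\{0,1\}$, the probability $\Pr(W_j=1)\in(0,1)$ is fixed, and $Z_j$ has law $P_{W_j}$ given $W_j$. Finite-dimensional minimax rates are studied in \cite{AuT}. For functional data, \cite{Me} obtains the rate $(\log n)^{-\beta/\gamma}$ when both laws may vary over a set with entropy exponent $\gamma$.

Here we fix the mixture $P=(P_0+P_1)/2$ and write $dP_1=(1+g)\,dP$ and $dP_0=(1-g)\,dP$. Then $\operatorname{TV}(P_0,P_1)=\int|g|\,dP$. The smoothness and separation conditions of \cite{Me} correspond to the class
\[
\cG_\kappa:=\Big\{g\in\cG:|g|\le1,\ \int g\,dP=0,\ \int|g|\,dP\ge\kappa\Big\}.
\]
The excess risk of a classifier $\phi:\cX\to\{0,1\}$, built from the training data, is the sum of its two error probabilities minus the Bayes value $1-\operatorname{TV}(P_0,P_1)$. Its worst-case value is
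\[
\mathcal E_n(\phi)=\sup_{g\in\cG_\kappa}2E\int|g|\,1\{\phi\ne1_{\{g>0\}}\}\,dP .
\]
Let $n_0$ and $n_1$ be the group sizes. With $\cF$ as in Theorem~\ref{Tup}, let $\hat g$ minimise
\begin{equation}\label{contrast}
\sum_{i=0}^1\frac1{2n_i}\sum_{j:W_j=i}\{2i-1-f(Z_j)\}^2
\end{equation}
over $f\in\cF$, and put $\hat\phi:=1_{\{\hat g>0\}}$. If a group is empty, put $\hat\phi:=0$.

\begin{thm}\label{Tcup}
In each of the three cases of Theorem~\ref{Tent}, $\mathcal E_n(\hat\phi)=O((\log n)^{-\beta(1/\gamma+\vartheta)})$.
\end{thm}

\begin{thm}\label{Tclow}
Let $P$ have small ball exponent $\gamma$, and fix a sufficiently small $\kappa>0$. Then every sequence of classifiers $\phi_n$ satisfies
\[
\liminf_{n\to\infty}(\log n)^{\beta(1/\gamma+1)}\mathcal E_n(\phi_n)>0 .
\]
\end{thm}

For the designs in Corollary~\ref{Cmain}, the optimal excess risk therefore has order $(\log n)^{-\beta(1/\gamma+1)}$.

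\section{Proofs}\label{s5}

The letters $c,c'$ denote positive constants which may change from line to line. For $d=2^L$ with an integer $L\ge0$, we use the weights
\[
w_l:=2^{3(l-L)/\gamma}\quad(l\le L),\qquad w_l:=2^{(l-L)/(2\gamma)}\quad(l>L).
\]
Weights of this shape also appear in \cite{Liu}. Summing geometric series gives
\begin{equation}\label{W1}
\sum_{l\ge0}w_l2^{-il/\gamma}\le c\,d^{-i/\gamma},\qquad i=1,2.
\end{equation}
Suppose that $0\le F(w)\le c\log(e/w)$ for $w\le1$ and $0\le F(w)\le ce^{-w}$ for $w>1$. Then
\begin{equation}\label{W2}
\sum_{l\ge0}2^lF(w_l)\le c\,d\sum_{i\ge0}\big\{2^{-i}(1+i)+2^i\exp(-2^{i/(2\gamma)})\big\}\le c'd .
\end{equation}
Standard facts on Gaussian measures are taken from \cite{Bo}.

\begin{proof}[Proof of Lemma~\ref{Lgauss}]
We first recall a known argument for randomly centred balls (see \cite{DL}). Let $P$ be centred Gaussian with $\varphi(h)\le ch^{-\gamma}$ for small $h$. Let $H$ be its Cameron--Martin space, with unit ball $H_1$. Put $t:=c(h/2)^{-\gamma}$ and $R:=2\sqrt{2t}$. Borell's isoperimetric inequality gives
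\[
P(B(0,h/2)+RH_1)\ge\Phi\{\Phi^{-1}(e^{-t})+R\}\ge\Phi(\sqrt{2t})\ge1-e^{-t}.
\]
If $\|x-y\|<h/2$ for some $y\in RH_1$, then the Cameron--Martin formula yields
\[
\psi(x,h)\ge\psi(y,h/2)\ge e^{-R^2/2}\psi(0,h/2)\ge e^{-5t}.
\]
So \eqref{S2} holds, even with $e^{-t}$ on its right side.

(a) Apply \eqref{W2} to $F(w)=-\log\Pr(|\xi_1|\le w)$. With probability at least $e^{-c'd}$ we have $|\xi_j|\le w_l$ for all $l$ and $j\in I_l$. On this event $\|(\xi_j)\|_\gamma\le cd^{-1/\gamma}$, by \eqref{W1}. As $d$ is any power of two, the preceding paragraph applies to $\nu$. The claim follows from $P(B(\Psi(u),Kh))\ge\nu(B(u,h))$.

(b) Condition \eqref{S1} follows from Anderson's inequality, and \eqref{S2} was shown above. The space $H$ is infinite-dimensional and is compactly embedded in $\cX$. Hence we may choose $e_k$ recursively to maximise the norm of $\cX$ among the unit vectors of $H$ orthogonal to $e_1,\dots,e_{k-1}$. The norms $s_k:=\|e_k\|$ decrease to zero. Thus $(e_k)$ is an orthonormal basis of $H$, and $X=\sum_j\xi_je_j$ has law $P$. By construction,
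\begin{equation}\label{greedy}
\Big\|\sum_{j\in I_l}a_je_j\Big\|\le s_{2^l}\Big(\sum_{j\in I_l}a_j^2\Big)^{1/2}.
\end{equation}
Let $t_k$ be a linear functional of norm one with $t_k(e_k)=s_k$. On the unit sphere of $\{e_1,\dots,e_{k-1}\}^\perp$ it is maximal at $e_k$, so $t_k(e_j)=0$ for $j>k$. Therefore $t_k(X)-s_k\xi_k$ depends only on $\xi_1,\dots,\xi_{k-1}$. Successive conditioning gives
\[
\psi(0,h)\le\Pr(|t_i(X)|<h\text{ for all }i\le k)\le(h/s_k)^k .
\]
Taking $h=s_k/e$, we get $k\le\varphi(s_k/e)$, so that $s_k=O(k^{-1/\gamma})$. This proves \eqref{block2}.

(c) Put $a:=2^{1/\gamma+1/2}$ and $b_l:=a^ls_{2^l}$. If $(b_l)$ is bounded, then \eqref{greedy} implies \eqref{block}. Suppose that $b_{l+1}>b_l$, that is, $s_{2^l}<as_{2^{l+1}}$. Let $S:=\|\sum_{j\in I_l}\xi_je_j\|$. By cotype~2, $ES\ge2h$ with $h:=c2^{l/2}s_{2^{l+1}}$. By \eqref{greedy}, $S$ is an $s_{2^l}$-Lipschitz function of a standard normal vector. Anderson's inequality and Gaussian concentration give
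\[
\psi(0,h)\le\Pr(S\le h)\le\exp\{-h^2/(2s_{2^l}^2)\}\le\exp(-c'2^l).
\]
Since $h\le E\|X\|$, the bound $\varphi(h)=O(h^{-\gamma})$ applies and yields $h=O(2^{-l/\gamma})$. This means that $b_{l+1}\le c$. Thus $b_{l+1}\le\max(b_l,c)$ for every $l$, and $(b_l)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tent}]
We use repeatedly that the centres of a cover can be moved into the covered set at the cost of doubling the radius. Since $r_k(P)\le2$, it suffices to consider large $k$.

(a) Take a maximal subset of $\{x:\psi(x,h)\ge\exp(-c_1h^{-\gamma})\}$ with mutual distances at least $2h$. The $h$-balls around its points are disjoint, so it has at most $T:=\exp(c_1h^{-\gamma})$ elements. Let $\pi(x)$ be the element nearest to $x$, with ties broken in a fixed order, and put $D(x):=\min\{2,\rho(x,\pi(x))\}$. By \eqref{S2},
\begin{equation}\label{quant}
\|D\|_P^2\le8h^2,\qquad|f-f\circ\pi|\le D\quad\text{for all }f\in\cL .
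\end{equation}
Rounding the values of $f\circ\pi$ towards zero to multiples of $h$ gives a cover of $\cL$ with radius $4h$ and log-cardinality at most $T\log(3/h)$. Choose $h$ such that $T=\sqrt k$.

For (b) and (c), it suffices to find for every $d=2^L$ a cover with radius $cd^{-1/\gamma-\vartheta}$ and log-cardinality at most $e^{c'd}$. We then take the largest $d$ with $e^{c'd}\le k$.

Let $H_a$ be the orthonormal Hermite basis of $L_2(\nu)$, indexed by the finitely supported sequences $a$ of non-negative integers. Write $f_a$ for the coefficients of $f$, and put
\[
\lambda(a):=\sum_lw_l\sum_{j\in I_l}a_j^{1/4},\qquad V:=\operatorname{span}\{H_a:\lambda(a)\le d\}.
\]
The function $F(w):=\log\sum_{k\ge0}\exp(-wk^{1/4})$ is at most $\log(1+24w^{-4})$, and at most $ce^{-w}$ for $w>1$. Hence \eqref{W2} gives
\begin{equation}\label{dim}
\dim V\le e^d\sum_ae^{-\lambda(a)}=\exp\Big\{d+\sum_l2^lF(w_l)\Big\}\le e^{cd}.
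\end{equation}
For $\eta\le1$, the unit ball of $V$ therefore has an $\eta$-net with log-cardinality at most $e^{cd}\log(3/\eta)$. The orthogonal projection $\Pi$ onto $V$ satisfies
\begin{equation}\label{proj}
\|f-\Pi f\|_\nu^2\le\frac1d\sum_lw_l\sum_{j\in I_l}\sum_aa_j^{1/4}f_a^2 .
\end{equation}

(b) Regard $f\in\cL$ as a function of $(\xi_j)$ through the series in Lemma~\ref{Lgauss}(b). By \eqref{block2} and Rademacher's theorem, $\sum_{j\in I_l}|\partial_jf|^2\le K^22^{-2l/\gamma}$ almost everywhere. Also $\sum_aa_jf_a^2=\|\partial_jf\|_\nu^2$. Hence \eqref{proj} and \eqref{W1} give $\|f-\Pi f\|_\nu\le cd^{-1/\gamma-1/2}$. A net of the unit ball of $V$ with $\eta=d^{-1/\gamma-1/2}$ is the required cover.

(c) By considering $f\circ\Psi/\max(1,K)$, we may assume that $\cX=\BB_\gamma$ and $P=\nu$. Put $\epsilon:=d^{-1/\gamma-1}$.

\emph{Step 1: functions with values in $[0,1]$.} We use the rotation argument of \cite{Le}, which was applied to Hermite tails in \cite{KOS}. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, with Hermite coefficients $\chi_k$. Put $\zeta_t:=\xi_1\cos t+\xi_2\sin t$. For each $t$, the variables $\zeta_t$ and $d\zeta_t/dt$ are independent and standard normal. Hence
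\[
2\sum_k(1-\cos^kt)\chi_k^2=E|\chi(\zeta_t)-\chi(\zeta_0)|^2\le E|\chi(\zeta_t)-\chi(\zeta_0)|\le tE|\chi'(\xi_1)| .
\]
For $t=2^{-i/2}$ and $k\ge2^i$ we have $\cos^kt\le e^{-1/2}$. So $\sum_{k\ge2^i}\chi_k^2\le c2^{-i/2}E|\chi'(\xi_1)|$ for all $i\ge0$. Summing over dyadic ranges gives $\sum_kk^{1/4}\chi_k^2\le cE|\chi'(\xi_1)|$.

Now let $\chi:\BB_\gamma\to[0,1]$ be Lipschitz. We apply the last inequality to the $j$th variable and integrate over the others. By Parseval's identity and \eqref{proj},
\begin{equation}\label{layer}
\|\chi-\Pi\chi\|_\nu^2\le\frac cd\sum_lw_l\int\sum_{j\in I_l}|\partial_j\chi|\,d\nu .
\end{equation}

\emph{Step 2: a cover in $L_1$.} For $p\in(0,1]$, let $\cL_p:=\{f\in\cL:\nu(f\ne0)\le p\}$. We claim that there is a set $\cN_p\subseteq\cL_p$ with
\begin{equation}\label{L1}
\log\#\cN_p\le p^{-2}e^{cd},\qquad\sup_{f\in\cL_p}\min_{f'\in\cN_p}\int|f-f'|\,d\nu\le c_2p\epsilon ,
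\end{equation}
where $c$ and $c_2$ depend only on $\gamma$.

Let $f\in\cL_p$. As a function of the variables in $I_l$, it is $2^{-l/\gamma}$-Lipschitz for the maximum norm. Its derivatives vanish almost everywhere on each level set. By Rademacher's theorem,
\begin{equation}\label{grad}
\sum_{j\in I_l}|\partial_jf|\le2^{-l/\gamma}1\{f\ne0\}\qquad\nu\text{-almost everywhere}.
\end{equation}
Put $J:=\lceil2/(p\epsilon)\rceil$ and $\tau:=2/J\le p\epsilon$. Define the layers
\[
\chi^{(i)}:=\min\big\{1,\big((f+1)/\tau-i\big)_+\big\},\qquad i=0,\dots,J-1 .
\]
Then $f=-1+\tau\sum_i\chi^{(i)}$, and $\tau\sum_i|\partial_j\chi^{(i)}|=|\partial_jf|$ almost everywhere. From \eqref{layer}, \eqref{grad} and \eqref{W1} we obtain
\[
\tau\sum_i\|\chi^{(i)}-\Pi\chi^{(i)}\|_\nu^2\le\frac{cp}d\sum_lw_l2^{-l/\gamma}\le c'p\epsilon .
\]
Fix a $\sqrt{p\epsilon}$-net of the unit ball of $V$, and let $v_i$ be an element nearest to $\Pi\chi^{(i)}$. As $\tau J=2$, we have $\tau\sum_i\|\chi^{(i)}-v_i\|_\nu^2\le cp\epsilon$. Set
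\[
\tilde f:=-1+\tau\sum_i1\{v_i>1/2\}.
\]
At any point, at most one layer takes a value outside $\{0,1\}$. For each other layer, wrong rounding forces $|\chi^{(i)}-v_i|\ge1/2$. Therefore
\[
|f-\tilde f|\le\tau+4\tau\sum_i(\chi^{(i)}-v_i)^2,
\]
and so $\int|f-\tilde f|\,d\nu\le cp\epsilon$. By \eqref{dim}, the logarithm of the number of possible functions $\tilde f$ is at most
\[
Je^{cd}\log(3/\sqrt{p\epsilon})\le9(p\epsilon)^{-2}e^{cd}\le p^{-2}e^{c'd}.
\]
Moving the centres into $\cL_p$ proves \eqref{L1}.

\emph{Step 3: from $L_1$ to $L_2$.} Put $p_s:=8^{-s}$, and start with any $f_0\in\cL=\cL_{p_0}$. Given $f_s\in\cL_{p_s}$, choose $f_s'\in\cN_{p_s}$ according to \eqref{L1}. Let $b_s$ be the function $f_s-f_s'$ clipped to the interval $[-8c_2\epsilon,8c_2\epsilon]$, and put
\[
f_{s+1}:=(f_s-f_s'-b_s)/2 .
\]
Soft thresholding is $1$-Lipschitz and does not increase absolute values, so $f_{s+1}\in\cL$. By Markov's inequality, $\nu(f_{s+1}\ne0)\le p_s/8$. Thus $f_{s+1}\in\cL_{p_{s+1}}$, and the recursion continues. Moreover,
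\[
\|b_s\|_\nu^2\le8c_2\epsilon\int|f_s-f_s'|\,d\nu\le8c_2^2\epsilon^28^{-s},\qquad\|f_s\|_\nu^2\le8^{-s}.
\]
With $S:=\lceil2\log_2(1/\epsilon)\rceil$, it follows that
\[
\Big\|f_0-\sum_{s<S}2^sf_s'\Big\|_\nu=\Big\|\sum_{s<S}2^sb_s+2^Sf_S\Big\|_\nu\le\sqrt8\,c_2\epsilon\sum_{s\ge0}2^{-s/2}+2^{-S/2}\le c\epsilon .
\]
The logarithm of the number of possible sums $\sum_{s<S}2^sf_s'$ is at most $\sum_{s<S}64^se^{cd}$. This is at most $e^{c'd}$, because $64^S$ is bounded by a polynomial in $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tup}]
We show that, for large $n$, every design $P$ and every $\cN\subseteq\cL$ with $\log\#\cN\le2\sqrt n$ satisfy
\begin{equation}\label{oracle}
\sup_{g\in\cG}E\|\hat g-g\|_P^2\le c\{r(\cN,P)^{2\beta}+n^{-\beta/16}\}.
\end{equation}
The constant and the threshold for $n$ depend on neither $P$ nor $\cN$. The result then follows from Theorem~\ref{Tent}.

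Put $\eta:=\max\{r(\cN,P)/2,n^{-1/32}\}\le1$ and
\[
g_\eta(x):=\inf_y\{g(y)+C\eta^{\beta-1}\rho(x,y)\}.
\]
This function is $C\eta^{\beta-1}$-Lipschitz and bounded by $C$. Since $t^\beta\le\eta^\beta+\eta^{\beta-1}t$ for $t\ge0$, we have $g-C\eta^\beta\le g_\eta\le g$. The integer $a:=\lceil C\eta^{\beta-1}\rceil$ is at most $n^{1/16}$ for large $n$, and $g_\eta/a\in\cL$. Hence
\begin{equation}\label{bias}
\min_{f\in\cF}\|f-g\|_P\le C\eta^\beta+2a\eta\le(3C+2)\eta^\beta .
\end{equation}
The estimator minimises the sample mean of $\ell_f(x,y):=f(x)^2-2yf(x)$, whose expectation is $\|f-g\|_P^2-\|g\|_P^2$. For $f\in\cF$ we have $|\ell_f(x,y)|\le n^{1/8}(1+2|y|)$. Symmetrisation and the maximal inequality for Rademacher sums give
\begin{equation}\label{dev}
E\max_{f\in\cF}\Big|\frac1n\sum_j\ell_f(X_j,Y_j)-E\ell_f(X_1,Y_1)\Big|\le cn^{1/8}\Big\{\frac{\log(2\#\cF)}n\Big\}^{1/2}\le c'n^{-1/8}.
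\end{equation}
Finally, $\|\hat g-g\|_P^2$ exceeds $\min_{f\in\cF}\|f-g\|_P^2$ by at most twice the maximum in \eqref{dev}. This proves \eqref{oracle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlow}]
\emph{Step 1: separated sets of small mass.} We adapt the random partitions of Calinescu, Karloff and Rabani \cite{CKR}, whose padding was analysed by Mendel and Naor \cite{MN}. Random balls in a torus are used for a related purpose in \cite{Liu}.

Put $\delta:=h/(2M)$ and $t_k:=h+2k\delta$. Let $z_1,z_2,\dots$ be i.i.d.\ with law $P$, and let $k$ be independent of them and uniform on $\{0,\dots,M-1\}$. Define
\[
U_i:=\{x\in A:\rho(x,z_i)<t_k,\ \rho(x,z_j)\ge t_{k+1}\text{ for all }j<i\}.
\]
A point $x\in A$ lies in $\bigcup_iU_i$ exactly when the first $z_i$ in $B(x,t_{k+1})$ belongs to $B(x,t_k)$. By the arithmetic--geometric mean inequality, this event has probability
\[
\frac1M\sum_{k=0}^{M-1}\frac{\psi(x,t_k)}{\psi(x,t_{k+1})}\ge\Big\{\frac{\psi(x,h)}{\psi(x,2h)}\Big\}^{1/M}.
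\]
By Fubini's theorem, we can fix a realisation for which $\sum_iP(U_i)$ is at least the integral in \eqref{low}. Discard the empty sets $U_i$.

If $j<i$, $x\in U_i$ and $y\in U_j$, then $\rho(x,y)\ge\rho(x,z_j)-\rho(y,z_j)>2\delta$. So the open $\delta$-neighbourhoods $U_i^\delta$ are disjoint. Since $2t_k+\delta<4h$, we have $U_i^\delta\subseteq B(x,4h)$ for any $x\in U_i$. Hence $P(U_i^\delta)\le1/n$.

\emph{Step 2: random signs.} Define
\begin{equation}\label{bumps}
\chi_i(x):=\frac C2\{\delta-\rho(x,U_i)\}_+^\beta,\qquad g_\theta:=\sum_i\theta_i\chi_i,\qquad\theta_i\in\{-1,1\}.
\end{equation}
Each $\chi_i$ has H\"older constant $C/2$, and at most two terms contribute to $g_\theta(x)-g_\theta(y)$. Thus $g_\theta\in\cG$. Let the $\theta_i$ be independent uniform signs. With probability at least $(1-1/n)^n\ge1/4$, no covariate falls into $U_i^\delta$. Conditionally on this event, the data are independent of $\theta_i$. As $g_\theta=\theta_iC\delta^\beta/2$ on $U_i$, every estimator has Bayes risk at least
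\[
\frac14\cdot\frac{C^2\delta^{2\beta}}4\sum_iP(U_i).
\]
This proves \eqref{low}.

\emph{Step 3: the rate.} Under \eqref{S1} and \eqref{S2}, define $h$ by $c_0(4h)^{-\gamma}=\log n$, and put $M:=\lceil c_1h^{-\gamma}\rceil$. For large $n$, the integral in \eqref{low} is at least $(1-h^2)/e\ge1/3$, and $\delta\asymp(\log n)^{-1/\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tunk}]
Put $\Delta(P,Q):=\sup_{f\in\cL}\big|\|f\|_P-\|f\|_Q\big|$. Minkowski's inequality under a coupling gives $\Delta\le W_2$. Since $(f-f')/2\in\cL$ for $f,f'\in\cL$,
\begin{equation}\label{stab}
|r(\cN,P)-r(\cN,Q)|\le2\Delta(P,Q).
\end{equation}

(a) Take an $n^{-1/(2b)}$-net in $\mathcal P$ with log-cardinality at most $\sqrt n$. For each of its elements choose a set as in Theorem~\ref{Tup}, and let $\cN$ be the union of these sets. Then $\log\#\cN\le2\sqrt n$. By \eqref{stab} and Theorem~\ref{Tent}(c), $r(\cN,P)\le c(\log n)^{-1/\gamma-1}$ for all $P\in\mathcal P$. Now apply \eqref{oracle}.

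(b) \emph{Upper bound.} We build the net from unlabelled data, as in \cite{BB}. Keep $n':=\lceil n/2\rceil$ labelled pairs, and let $Q$ be the empirical law of the other $N:=m+\lfloor n/2\rfloor$ covariates. Choose $\cN$ as in Theorem~\ref{Tup}, for the design $Q$ and the sample size $n'$. This choice can be made measurably. Indeed, $\cL$ is compact and metrisable under pointwise convergence, so all suprema and infima may be restricted to a countable dense subset.

Two applications of \eqref{stab} give
\[
r(\cN,P)\le r_{\sqrt{n'}}(P)+4\Delta(P,Q)+1/n' .
\]
By Lemma~\ref{Lgauss}(a), we may use \eqref{quant} with $T=\sqrt N$, so that $h\asymp(\log N)^{-1/\gamma}$. Summing over the values $z$ of $\pi$, we have
\[
\Delta(P,Q)\le\|D\|_P+\|D\|_Q+\Big\{\sum_z|P(\pi=z)-Q(\pi=z)|\Big\}^{1/2}.
\]
Here $E\|D\|_Q^2=\|D\|_P^2$, and the last sum has expectation at most $(T/N)^{1/2}$. Thus $E\Delta(P,Q)^2\le c(\log N)^{-2/\gamma}$, uniformly over $\cD(\gamma,K)$. Apply \eqref{oracle} to the $n'$ labelled pairs, conditionally on $Q$, and then use Jensen's inequality.

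\emph{Lower bound.} By the Banach--Mazur theorem, $\BB_\gamma$ embeds isometrically into $C[0,1]$. The image of $\nu$ under $K$ times this embedding lies in $\cD(\gamma,K)$ and satisfies \eqref{S1}, as in Remark~\ref{Rrange}. For this single design, unlabelled data can be simulated and do not help. Hence Theorem~\ref{Tlow} gives the first term.

For the second term, let $l\ge1$ be minimal such that $d=2^l$ satisfies $(n+m)(3/4)^d\le1/2$. Put $h:=\min(1,K)2^{-l/\gamma}$, so that $h\asymp\{\log(n+m)\}^{-1/\gamma}$. For $z$ in the grid $\{0,\frac14,\frac12,\frac34,1\}^d$, let $\Lambda_z(u):=(1/4-|u-z|_\infty)_+$. For signs $\theta=(\theta_z)_z$, define
\[
\Psi_\theta(u,v):=h\big(u,(\theta_zv\Lambda_z(u))_z\big),\qquad u\in[0,1]^d,\ v\in[-1,1].
\]
This map takes values in a finite-dimensional space with the maximum norm. We embed that space isometrically into $C[0,1]$ by linear interpolation. Substituting $u=(\Phi(\xi_j))_{j\in I_l}$ and $v=2\Phi(\xi_1)-1$ gives a $K$-Lipschitz map on $\BB_\gamma$. So the law $P_\theta$ of $\Psi_\theta(u,v)$, for independent uniform $u$ and $v$, lies in $\cD(\gamma,K)$.

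Let $ht$ be the distance between $\Psi_\theta(u,v)$ and $\Psi_\theta(u',v')$. There is a grid point $z$ with $\Lambda_z(u)\ge1/8$. Therefore
\[
|v-v'|/8\le|v\Lambda_z(u)-v'\Lambda_z(u')|+|u-u'|_\infty\le2t ,
\]
and $|v-v'|\le\min(2,16t)\le16t^\beta$. Hence
\[
g_\theta(\Psi_\theta(u,v)):=Ch^\beta v/16
\]
is well defined and has H\"older constant $C$. By McShane's extension and truncation, it extends to an element of $\cG$.

Give $\theta$ the uniform prior. Write the covariates as $X_j=\Psi_\theta(u_j,v_j)$, $j=0,\dots,n+m$, where $X_0$ is a test point and the $(u_j,v_j)$ are i.i.d.\ and independent of $\theta$. The Bayes risk equals $E|\hat g(X_0)-g_\theta(X_0)|^2$. Since $\Pr(|u_j-u_0|_\infty<1/2)=(3/4)^d$, with probability at least $1/2$ we have $|u_j-u_0|_\infty\ge1/2$ for all $j\ge1$.

On this event, reverse the sign of $v_0$ and of every $\theta_z$ with $\Lambda_z(u_0)>0$. This transformation preserves the joint law. It leaves $X_0$ and all training data unchanged, and it reverses the sign of $g_\theta(X_0)$. The Bayes risk is therefore at least $\frac12(Ch^\beta/16)^2Ev_0^2$, which is of order $h^{2\beta}$.
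\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcup}]
Outside an event of probability $O(1/n)$, both $n_0$ and $n_1$ are at least $cn$. Condition on such labels. The expectation of \eqref{contrast} is then $1+\|f-g\|_P^2-\|g\|_P^2$. Applying the argument of \eqref{dev} within each group, and using \eqref{bias}, we obtain \eqref{oracle} for the present $\hat g$. Wherever $\hat\phi\ne1_{\{g>0\}}$, we have $|g|\le|\hat g-g|$. So the conditional excess risk is at most $2E\|\hat g-g\|_P$, and Theorem~\ref{Tent} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclow}]
Put $C':=\min(C,1)/4$. By \eqref{S1}, $P$ has no atoms. Hence there are disjoint open balls $B_1,B_2$ of positive mass with $P(B_1\cup B_2)\le1/6$. Choose non-negative functions $b_1,b_2\in\cG_{\beta,C'}$ which vanish outside $B_1$ and $B_2$, respectively, and have the same integral $a>0$. These choices do not depend on $n$. Let $\kappa\le a/2$.

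Take $\delta$ and the sets $U_i$ from Steps 1 and 3 of the proof of Theorem~\ref{Tlow}. Define $\chi_i$ and $g_\theta$ by \eqref{bumps}, with $C'$ in place of $C$, and put
\[
\tilde g_\theta:=g_\theta+b_1-\Big(1+\frac1a\int g_\theta\,dP\Big)b_2 .
\]
For large $n$ we have $|g_\theta|\le a/2$. Then $\tilde g_\theta\in\cG_{\beta,4C'}$, its integral is zero, and $\int_{B_1}\tilde g_\theta\,dP\ge a/2$. Thus $\tilde g_\theta\in\cG_\kappa$.

Reversing $\theta_i$ changes $\tilde g_\theta$ by at most $4\int\chi_i\,dP\le\delta^\beta/n$ in $L_1(P)$. So the law of the training sample changes by at most $\delta^\beta\le1/2$ in total variation. On $U_i':=U_i\setminus(B_1\cup B_2)$ we have $\tilde g_\theta=\theta_iC'\delta^\beta/2$. Under independent uniform signs, any classifier therefore disagrees with the Bayes rule at each point of $U_i'$ with probability at least $1/4$. Since $\sum_iP(U_i')\ge1/3-1/6$, we conclude that
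\[
\mathcal E_n(\phi_n)\ge C'\delta^\beta/24\asymp(\log n)^{-\beta(1/\gamma+1)} .\qedhere
\]
\end{proof}

\end{document}
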